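\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{rem}[theor]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.~}}{\hfill$\blacksquare$\par\medskip}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\e{\varepsilon}\def\la{\lambda}
\def\cW{{\cal W}}\def\cM{{\cal M}}\def\cC{{\cal C}}\def\cP{{\cal P}}\def\cL{{\cal L}}
\def\cI{{\cal I}}\def\cJ{{\cal J}}\def\cK{{\cal K}}\def\cN{{\cal N}}\def\cR{{\cal R}}
\def\Tr{\operatorname{Tr}}\def\tr{\operatorname{tr}}\def\Ch{\operatorname{Ch}}
\def\wt{\operatorname{wt}}\def\Sym{\operatorname{Sym}}\def\End{\operatorname{End}}
\def\bM{{\bf M}}\def\Mt{M\!\raisebox{1mm}{$\intercal$}}\def\up{^{\uparrow}}

\begin{document}

\title{Quantum Matrix Algebras of BMW Type:\\ All Characteristic Relations and the Cayley--Hamilton Theorem}
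\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Newton and Wronski relations of Ogievetsky and Pyatov connect three generating sets of the characteristic subalgebra of a quantum matrix algebra of Birman--Murakami--Wenzl (BMW) type. We determine all relations in this subalgebra, for every skew invertible R-matrix of BMW type whose parameter $q$ is not a root of unity. Each such R-matrix turns out to have an orthosymplectic bi-rank $(m|2n)$. The 2-contraction $g$ is not a zero divisor in the characteristic subalgebra, and at $g=1$ this subalgebra is a product of at most two algebras of supersymmetric polynomials.

We also determine all identities satisfied by the powers of the quantum matrix. In particular, we obtain an explicit Cayley--Hamilton identity of order $m+2n$ and show that this order is minimal. The result includes the orthosymplectic quantum matrix algebras and does not require $g$ to be inverted.
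\end{abstract}

\tableofcontents

\section{Introduction}

A compatible pair of R-matrices $\{R,F\}$ defines a quantum matrix (QM-) algebra $\cM(R,F)$, generated by the entries of a matrix $M$ \cite{Hl,IOP1}. The RTT-algebras and the reflection equation (RE-) algebras are the main examples. The matrix $M$ has powers and traces of powers, and the traces lie in a commutative subalgebra $\cC(R,F)$, called characteristic. Two questions arise at once: what are the relations in $\cC(R,F)$, and which polynomials annihilate $M$?

For R-matrices of Hecke type the answers are governed by a bi-rank $(m|n)$ \cite{Dav,Hai}. Gurevich, Pyatov and Saponov \cite{GPS2,GPS3} found the Cayley--Hamilton identity and the parameterization of $\cC(R,F)$ by supersymmetric polynomials. Their work extends that of Kantor and Trishin on supermatrices \cite{KT}.

For the Birman--Murakami--Wenzl (BMW) type, Ogievetsky and Pyatov \cite{OP} showed that $\cC(R,F)$ is generated by the power sums and the 2-contraction $g$. Their main theorem gives the Newton and Wronski relations, which pass from the power sums to the elementary and complete sums. It leaves open which relations hold inside a generating set. They later proved the Cayley--Hamilton theorem for the symplectic type \cite{OPsp}, and reciprocal relations and the Cayley--Hamilton theorem for the orthogonal type \cite{OPrec,OPo}; see \cite{OPex} for a recent account. In both types an antisymmetrizer is assumed to vanish. The super-partners of these algebras were named as a goal in \cite{OP}. To our knowledge that case has remained open.

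Here we answer both questions for an arbitrary skew invertible R-matrix of BMW type. We assume only that $q$ is not a root of unity, which is also needed for the Newton relations to define the elementary sums in all degrees. Roots of unity, some of which are allowed in \cite{OPsp,OPo}, are not treated.

\smallskip
Section \ref{s2} recalls the representation theory of the BMW algebras. In section \ref{s3} we extend the Newton and Wronski relations to a formula for every element of $\cC(R,F)$. This is the QM-algebra form of the Frobenius formula of Halverson and Ram \cite{HR}. We also derive two identities in the RE-algebra. One of them is the recursion known for Jucys--Murphy elements from \cite{Naz,BB}.

Section \ref{s4} is linear algebra. We classify the subspaces of the ring of symmetric functions that are stable under translation operators, and identify them with kernels of spectral homomorphisms. The fermionic description of these operators is familiar from the Brauer algebras \cite{ES}. The classification parallels that of the ideals in Deligne's category ${\rm Rep}\,O_\delta$ \cite{CH,Cou}, which we do not use.

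The principal results are in the last two sections. Theorem \ref{thC} assigns to $R$ a bi-rank $(m|2n)$ and gives all relations in $\cC(R,F)$. Theorem \ref{thP} gives all identities for the powers of $M$, among them the Cayley--Hamilton identity. In its proof a superfluous factor is removed by transposing an identity. Savage and Webster \cite{SW} use the same device for minimal polynomials in the affine Brauer and Kauffman categories.

The definitions of \cite{OP} exclude two values of the second BMW parameter $\mu$, which correspond to $osp(2n|2n)$. The appendix extends the results to these values.

\section{Some facts about Birman--Murakami--Wenzl algebras}\label{s2}

This section fixes notation and lists the known results that we use. Throughout, $q\in\C^\times$ is not a root of unity and $z=q-q^{-1}$.

\subsection{Cell modules}

Let $\cW_d=\cW_d(q,\mu)$ be the BMW algebra, with generators $\sigma_i,\kappa_i$ as in \cite[\S2]{OP}. In particular,
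$$\sigma_i-\sigma_i^{-1}=z(1-\kappa_i),\qquad \sigma_i\kappa_i=\mu\kappa_i,\qquad \kappa_i^2=\eta\kappa_i,\qquad \eta=\frac{(q-\mu)(q^{-1}+\mu)}{\mu z}.$$
Until the appendix we assume $\eta\ne0$. The shift $\sigma_i\mapsto\sigma_{i+1}$ is written $\alpha\mapsto\alpha\up$. The following facts are standard \cite{BW,GL,Xi,En}.

\begin{itemize}
\item[(W1)] The algebra $\cW_d$ is cellular. Its cell modules $\Delta(\la)$ are labelled by partitions of $d,d-2,\dots$. Their characters $\chi^\la$ take values in $\Z[q^{\pm1},\mu^{\pm1},z^{-1}]$ on braids, and their heads $L(\la)$ are all the simple modules. The multiplicity $[\la:\nu]$ of $L(\nu)$ in $\Delta(\la)$ does not depend on $d$. It is $1$ for $\la=\nu$, and otherwise vanishes unless $|\la|<|\nu|$. If $e_\nu$ is a primitive idempotent belonging to $L(\nu)$, then $\dim e_\nu\cW_de_{\nu'}=\sum_\la[\la:\nu][\la:\nu']$.
\item[(W2)] The ideal generated by $\kappa_1$ is $\cW_{d-1}\up\kappa_1\cW_{d-1}\up$. The quotient by it is the semisimple Hecke algebra, whose simple modules are the $\Delta(\nu)$ with $|\nu|=d$.
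\item[(W3)] The Jucys--Murphy elements $\ell_1=\mu^{-1}$, $\ell_{i+1}=\sigma_i\ell_i\sigma_i$ commute, and $\ell_i\ell_{i+1}\kappa_i=\kappa_i$. They act triangularly on a basis of $\Delta(\la)$ labelled by the $d$-step walks from $\emptyset$ to $\la$, each step adding or removing a box. For a box $b$ in row $j$ and column $k$ put $c(b)=\mu^{-1}q^{2(k-j)}$. The diagonal entry of $\ell_i$ is $c(b)$ if step $i$ adds $b$, and $c(b)^{-1}$ if it removes $b$. The full twist $\tau_d=\mu^d\ell_1\cdots\ell_d$ is central and acts on $\Delta(\la)$ by $\mu^d\prod_{b\in\la}c(b)$.
\end{itemize}

\subsection{Orthogonal Schur functions}

Let $\Lambda=\C[a_1,a_2,\dots]$, with $\deg a_i=i$, $a_0=1$ and $a_i=0$ for $i<0$. Put $E(t)=\sum_i(-t)^ia_i$. The universal orthogonal characters \cite{KoT}
\begin{equation}\label{o}
o_\la=\tfrac12\det\bigl(a_{\la'_i-i+j}+a_{\la'_i-i-j+2}\bigr)_{1\le i,j\le k},\qquad k\ge\max(\la_1,1),
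\end{equation}
form a basis of $\Lambda$; here $\la'$ is the transposed partition. The element $o_\la$ has degree and parity $|\la|$. The product $a_1o_\la$ is the sum of the $o_\nu$ over all steps $\la\to\nu$. Put
$$\Ch(\alpha)=\sum_\la\chi^\la(\alpha)\,o_\la\quad(\alpha\in\cW_d),\qquad T_\nu=\Ch(e_\nu)=\sum_\la[\la:\nu]\,o_\la .$$
By (W1) the $T_\nu$ form a basis of $\Lambda$, unitriangular with respect to the $o_\la$. By the branching rule, the inclusion $\cW_d\subset\cW_{d+1}$ multiplies $\Ch$ by $a_1$.

Let $B_co_\la$ be the sum of the $o_\nu$ over the steps $\la\to\nu$ whose entry in (W3) is $c$. The projector onto the joint generalized eigenspace $(c_1,\dots,c_d)$ of $(\ell_1,\dots,\ell_d)$ has
\begin{equation}\label{proj}
\Ch=B_{c_d}\cdots B_{c_1}1 .
\end{equation}
We call a subspace of $\Lambda$ {\em stable} if all the $B_c$ preserve it. Define $\tau o_\la=\prod_{b\in\la}c(b)\,o_\la$. Since $\tau^ka_1\tau^{-k}=\sum_cc^kB_c$ for all $k$, a subspace preserved by $\tau$ and by multiplication by $a_1$ is stable.

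\section{Quantum matrix algebra}\label{s3}

After recalling the definitions, we show that our two questions do not depend on $F$. We then prove the Frobenius formula and two identities in the RE-algebra.

\subsection{Definition}

Let $R\in{\rm Aut}(V^{\otimes2})$ be a skew invertible R-matrix of BMW type. It defines representations $\rho$ of $\cW_d$ on $V^{\otimes d}$, with $\sigma_i\mapsto R_i$ and $\kappa_i\mapsto K_i$. We write $\tr$ for the usual trace and $\Tr N=\tr(DN)$ for the R-trace; subscripts indicate the spaces traced. By \cite[\S3]{OP}, $K$ has rank one, $D$ is invertible, $D_1D_2$ commutes with $R$, and
\begin{equation}\label{traces}
\begin{gathered}
\Tr_2R=I,\quad \Tr_2R^{-1}=\mu^2I,\quad \Tr_2K=\mu I,\quad \Tr I=\mu\eta,\quad KD_1D_2=\mu^2K,\\
\Tr_2(R^{\pm1}N_1R^{\mp1})=I\Tr N,\qquad KN_1K=\mu^{-1}K\Tr N .
\end{gathered}
\end{equation}

Let $F$ be a strict skew invertible R-matrix with $R_1F_2F_1=F_2F_1R_2$ and $R_2F_1F_2=F_1F_2R_1$. Put $M_{\overline1}=M_1$, $M_{\overline{i+1}}=F_iM_{\overline i}F_i^{-1}$ and $\bM_d=M_{\overline1}\cdots M_{\overline d}$. The graded algebra $\cM(R,F)$ is defined by $R_1\bM_2=\bM_2R_1$. For $\alpha\in\cW_d$ put
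$$ch(\alpha)=\Tr_{1\dots d}\bigl(\bM_d\,\rho(\alpha)\bigr),\qquad M^\alpha=\Tr_{2\dots d}\bigl(\bM_d\,\rho(\alpha)\bigr).$$
The following is proved in \cite[\S4]{OP}. The elements $ch(\alpha)$ and $1$ span the commutative algebra $\cC(R,F)$. The matrices $M^\alpha$ and $I\,\cC(R,F)$ span a commutative $\cC(R,F)$-algebra $\cP(R,F)$. Its product $\star$, like the product in $\cC(R,F)$ and the module structure, is given by operations on the exponents $\alpha$ which do not involve $F$. The powers of $M$ are $M^{\overline k}=M^{\sigma_1\cdots\sigma_{k-1}}$, and the power sums are $p_k=\Tr M^{\overline k}$. The 2-contraction $g\in\cC(R,F)$ satisfies
\begin{equation}\label{g}
K_iM_{\overline i}M_{\overline{i+1}}=M_{\overline i}M_{\overline{i+1}}K_i=\mu^{-2}K_i\,g .
\end{equation}
Every $ch(\alpha)$ reduces to a polynomial in $g$ and the $p_k$, by a procedure that is the same for all pairs $\{R,F\}$. Finally, the map $\Mt(N)=M\cdot\Tr_2(FN_1F^{-1}K)$ satisfies
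\begin{equation}\label{Mt}
\Mt(M^\beta)=M^{\beta\up\kappa_1},\qquad \Mt(M)=\mu^{-1}Ig,\qquad \Mt(\Mt(N))=Ng,
\end{equation}
and $\cP(R,F)$ is spanned over $\cC(R,F)$ by the matrices $M^{\overline k}$ and $\Mt(M^{\overline{k+2}})$, $k\ge0$.

Summed over all degrees, the Newton relations \cite[\S5.2]{OP} read
\begin{equation}\label{Newton}
W(t):=1+z\sum_{k\ge1}p_kt^k-\frac{z\mu gt^2}{1-gt^2}=\frac{1-q^2gt^2}{1-gt^2}\;\frac{E(t/q)}{E(qt)} .
\end{equation}
We take them as the definition of the elements $a_i\in\cC(R,F)$. By the main theorem of \cite{OP}, $a_i$ is $ch$ of the $i$-th antisymmetrizer whenever the latter exists. We obtain a graded surjection $\Lambda[g]\to\cC(R,F)$, with $\deg g=2$. An element $f\in\Lambda$ of degree at most $d$ and of the parity of $d$ is made homogeneous of degree $d$ by powers of $g$; the result is written $f_{[d]}$.

\subsection{Independence of $F$ and the Frobenius formula}

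\begin{lem}\label{lF}
The linear forms on the degree $d$ part of $\cM(R,F)$ are exactly the substitutions $\bM_d\mapsto Z$, where $Z$ commutes with $\rho(\cW_d)$. Consequently the algebras $\cC(R,F)$ and $\cP(R,F)$ do not depend on $F$, and $ch(\alpha)=0$ if and only if $\tr(Z\rho(\alpha))=0$ for all such $Z$.
\end{lem}
\begin{proof}
We work in the free algebra. Let $N$ and $N'$ be matrices on $V^{\otimes a}$ and $V^{\otimes b}$. Let $N'^{(a)}$ be the conjugate of $N'$ by the product of $F$'s that moves the first $b$ spaces to the positions $a+1,\dots,a+b$. Up to invertible numerical factors, $NN'^{(a)}$ equals $N{\cal F}N'$, where $N$ and $N'$ now act on disjoint groups of spaces and $\cal F$ is a product of $ab$ copies of $FP$ ($P$ is the flip). The partial transpose of $\cal F$ in the second group is a product of partial transposes of these copies. It is invertible because $F$ is skew invertible. Hence the entries of $NN'^{(a)}$ span the same space as the products of an entry of $N$ by an entry of $N'$.

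The Yang--Baxter and twist relations give $\bM_{a+b}=\bM_a\bM_b^{(a)}$ and
$$[R_i,\bM_d]=\bM_{i-1}\,[R_1,\bM_2]^{(i-1)}\,\bM_{d-i-1}^{(i+1)} .$$
So the entries of $\bM_d$ are a basis in degree $d$, and the entries of the $[R_i,\bM_d]$ span the defining ideal in that degree. For the last assertion, note that $D^{\otimes d}$ is invertible and commutes with $\rho(\cW_d)$.
\end{proof}

\begin{theor}\label{thF}
For every $\alpha\in\cW_d$,
$$ch(\alpha)=\Ch(\alpha)_{[d]}=\sum_\la\chi^\la(\alpha)\,(o_\la)_{[d]} .$$
\end{theor}
\begin{proof}
Let $\alpha$ be a braid. The reduction procedure and (\ref{Newton}) express $ch(\alpha)$ as a polynomial in $g,a_1,\dots,a_d$. Its coefficients are Laurent polynomials in $\mu$, rational in $q$ with poles only at $0$ and at roots of unity. The same is true of $\Ch(\alpha)_{[d]}$. It suffices to compare these two polynomials for generic $q$ and $\mu=q^{1-N}$, with $N$ large and odd.

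Take the standard R-matrix of $so_N$ and $F=P$. For $s\in\C$ and $\Gamma$ in the maximal torus, $M\mapsto sD^{-1}\Gamma$ is a character of $\cM(R,P)$. By quantum Schur--Weyl duality \cite{LR}, it sends $ch(\alpha)$ to $s^d\sum_\la\chi^\la(\alpha)\,{\rm char}_\la(\Gamma)$, where ${\rm char}_\la$ is the irreducible character. In particular $g\mapsto s^2$, and $a_i$ goes to $s^i$ times the $i$-th elementary symmetric function of $\Gamma$. These values are algebraically independent for $i\le d$, and ${\rm char}_\la$ is expressed through them by (\ref{o}).
\end{proof}

For $\alpha=\sigma_1\cdots\sigma_{d-1}$ the theorem solves the Newton relations, and for the symmetrizer it solves the Wronski relations.

\subsection{Reflection equation technique}\label{sRE}

In this subsection $F=R$, so that $\star$ is the usual matrix product. Put $x_1=M_1$ and $x_{i+1}=R_ix_iR_i$. The defining relation says that $x_1$ and $x_2$ commute, and (\ref{g}) says that $x_1x_2K_1=K_1x_1x_2=gK_1$. The braid relation gives $x_2x_3=R_1R_2\,x_1x_2\,R_2R_1$. It follows that $x_2$ and $x_3$ commute and that $x_2x_3K_2=gK_2$. Thus $M\mapsto x_2$ defines a homomorphism
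$$\Theta:\cM(R,R)\to\End(V)\otimes\cM(R,R),\qquad \Theta(g)=g .$$
Since $x_1$ commutes with $x_2$, $x_3$ and $K_2$, the element $g$ is central. The $p_k$ are central too: take $\Tr_2$ of $x_1Rx_1^kR^{-1}=R^{-1}x_1^kRx_1$.

Let $\cL=\cM(R,R)/(g-1)$. It is graded by parity, and a homogeneous element of $\cM(R,R)$ vanishes in $\cL$ exactly when a power of $g$ kills it. Over $\cL$ the matrix $x=M$ is invertible, with inverse $y=\mu^{-1}\Tr_2(x_2K)$. Put
$$w_+=qx+q^{-1}y,\qquad w_-=q^{-1}x+qy .$$

\begin{lem}\label{lRE}
Over $\cL$ one has
\begin{align}
\Tr_2\Bigl(R\,\frac1{1-tx_1}\,K\Bigr)&=\mu^2+\frac{ty}{1-ty}\,W(t)-\frac{z\mu t^2}{(1-t^2)(1-tx)},\label{transp}\\
\Theta(E(t))&=E(t)\,\frac{1-w_+t+t^2}{1-w_-t+t^2}.\label{shift}
\end{align}
\end{lem}
\begin{proof}
Let $A,\bar A,A_2$ be the inverses of $1-tx$, $1-ty$, $1-tx_2$, and let $\gamma=(1-t^2)^{-1}$. Put $p=\Tr A$, $p'=\Tr_2A_2$ and $W'=\Theta(W)$. We shall use
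\begin{gather*}
zp=W-\mu^2+z\mu\gamma,\qquad zp'=W'-\mu^2+z\mu\gamma,\qquad A_2K=\bar AK,\\
(\bar A-1)(\gamma-A)=-t^2\gamma A,\qquad (A-1)(\gamma-\bar A)=-t^2\gamma\bar A .
\end{gather*}
From $Rx_1=x_2R^{-1}=x_2R-zx_2(1-K)$ we get
\begin{equation}\label{star}
A_2R=RA+z(A_2-1)(1-K)A .
\end{equation}
Multiply by $K$ on the right and take $\Tr_2$. By (\ref{traces}),
$$\Tr_2(RAK)=\mu^2\bar A+z(\bar A-1)(p-\mu A),$$
which is (\ref{transp}). The same calculation in reversed order gives the same value for $\Tr_2(KAR)$.

Next, $\Tr_2$ of (\ref{star}) gives $\Tr_2(A_2R)=A\bigl(W'+z\mu(\gamma-\bar A)\bigr)$. Substituting $R^{-1}=R-z+zK$, we find
$$\Tr_2\bigl((A_2-1)R^{-1}\bigr)=(A-1)\bigl(W'+z\mu(\gamma-\bar A)\bigr),\qquad \Tr_2(KAR^{-1})=\bar A\bigl(W+z\mu(\gamma-A)\bigr).$$
Now multiply (\ref{star}) by $R^{-1}$ on the right and take $\Tr_2$:
$$p'-p=zA\Tr_2\bigl((A_2-1)R^{-1}\bigr)-z(\bar A-1)\Tr_2(KAR^{-1}).$$
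The terms containing $\mu$ cancel, leaving
$$W'\bigl(1-z^2A(A-1)\bigr)=W\bigl(1-z^2\bar A(\bar A-1)\bigr).$$
Here $1-z^2A(A-1)=(1-q^2tx)(1-q^{-2}tx)(1-tx)^{-2}$, and likewise for $\bar A$. This is the relation obtained by inserting (\ref{shift}) into (\ref{Newton}). Since $W$ determines $E$, the lemma follows.
\end{proof}

\section{Stable subspaces and spectral homomorphisms}\label{s4}

In this section $\mu=q^{1-\delta}$ with $\delta\in\Z$. We describe all stable subspaces of $\Lambda$, and then realize them by means of spectral variables.

\subsection{Classification}

We attach to $\la$ the set of {\em occupied positions} $h_i=\la'_i-i+1-\delta/2$, $i\ge1$, in $\Z+\delta/2$. The step $h\to h+1$ adds a box $b$ with $c(b)=q^{-2h-1}$. So the operator $B[h]:=B_{q^{-2h-1}}$ is the sum of the two moves $h\to h+1$ and $-h\to-h-1$. Every nonzero $B_c$ is of this form.

Fix a large $N\in\Z+\delta/2$ and put $k=N+1-\delta/2$. Let $U$ have the basis $v_h$, $|h|\le N$, and let $v_h$ act on series in $t$ by taking the coefficient of $t^h$. With $s=t+t^{-1}$, define
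\begin{equation}\label{Omega}
\textstyle\bigwedge^kU\to\Lambda,\qquad u_1\wedge\dots\wedge u_k\mapsto\det\bigl(\langle u_i,\;t^{-\delta/2}E(t)\,s^{j-1}\rangle\bigr)_{1\le i,j\le k}.
\end{equation}
Column operations and (\ref{o}) show that $v_{h_1}\wedge\dots\wedge v_{h_k}\mapsto(-1)^{|\la|}o_\la$. We therefore identify $\bigwedge^kU$ with a subspace of $\Lambda$. These subspaces exhaust $\Lambda$, and passing from $N$ to $N+1$ is multiplication by $v_{-N-1}$.

Let $U^\pm$ be spanned by the vectors $v_h\pm v_{-h}$. Then $\bigwedge^kU$ is the direct sum of the spaces
$$\textstyle H(a,b)=\bigwedge^aU^-\wedge\bigwedge^bU^+,\qquad a+b=k .$$
We have $H(a,b)\subset H(a+1,b)\oplus H(a,b+1)$, and both projections are injective. Let $\cJ(i,j)$ be the sum of all $H(a,b)$ with $a\ge i$ and $b\ge j$.

\begin{lem}\label{lS}
The nonzero stable subspaces of $\Lambda$ are exactly the spaces $\cJ(i,j)$.
\end{lem}
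\begin{proof}
For $-N\le h<N$ the operator $B[h]$ acts on $\bigwedge^kU$, up to sign, as the derivation induced by $v_h\mapsto v_{h+1}$, $v_{-h}\mapsto v_{-h-1}$. It preserves $U^\pm$, so $\cJ(i,j)$ is stable.

The operators that involve neither the position $0$ nor a passage across it generate a diagonal copy of $sl$ acting on the spans of the $v_h\pm v_{-h}$, $h>0$. For even $\delta$, the remaining operators $B[0]$ and $B[-1]$ kill $U^-$ and join $v_0$ to $v_1+v_{-1}$. For odd $\delta$, the remaining operator $B[-\frac12]$ acts by opposite signs on the two vectors $v_{1/2}\pm v_{-1/2}$ and kills the other basis vectors. In both cases the generated Lie algebra contains $sl(U^-)\oplus sl(U^+)$.

Hence the nonzero $H(a,b)$, $a+b=k$, are irreducible. Two of them can be isomorphic over $sl(U^-)\oplus sl(U^+)$ only if they are the top exterior powers of $U^-$ and $U^+$. In that case $\delta$ is odd and $B[-\frac12]$ distinguishes them. So a stable subspace $\cJ$ meets $\bigwedge^kU$ in a sum of spaces $H(a,b)$.

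Say that $(a,b)$ occurs if $0\ne H(a,b)\subset\cJ$. Then $(a+1,b)$ and $(a,b+1)$ occur too. Let $i$ and $j$ be the least values of $a$ and of $b$ that occur, attained at $(i,b_0)$ and $(a_0,j)$. Clearly $\cJ\subset\cJ(i,j)$. If $a\ge i$, $b\ge j$ and $a+b$ is large, then $b\ge b_0$ or $a\ge a_0$, so $(a,b)$ occurs. Thus $\cJ=\cJ(i,j)$.
\end{proof}

Define the {\em weight} of $\la$ by letting $\wt_\la(h)$ be the number of occupied positions among $h$ and $-h$, the position $0$ counted twice. Each $B[h]$ changes the weight by a fixed amount. If $[\la:\nu]\ne0$, then $\Delta(\la)$ and $\Delta(\nu)$ share a joint eigenvalue of the $\ell_i$. So by (\ref{proj}), $T_\nu$ involves only partitions of the weight of $\nu$.

Partitions of equal weight differ by exchanges $-h\leftrightarrow h$ in singly occupied pairs, and the move $-h\to h$ adds $2h$ boxes. We shall use the following consequence.

\begin{lem}\label{lT}
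Suppose that for $\la$ the position $0$ (if present) is empty and exactly $j$ pairs $\{\pm h\}$ are doubly occupied. Then $o_\la$ generates the stable subspace $\cJ(j,j)$. If all singly occupied pairs are occupied at their negative position, then $\la$ is the unique smallest partition of its weight, and $T_\la=o_\la$.
\end{lem}
\begin{proof}
A doubly occupied pair contributes one factor from $U^+$ and one from $U^-$. A singly occupied pair contributes a vector with nonzero components in both. So all components of $o_\la$ have $a,b\ge j$, and the values $a=j$ and $b=j$ are both attained. The second assertion follows from (W1).
\end{proof}

\subsection{Spectral homomorphisms}

For $\e=\pm$ define the following data.
$$\begin{array}{l|c|c|c}
 & E_\e(t) & \chi_\e(x) & \omega_\e(x)\\ \hline
\delta\ \text{even},\ \e=+ & 1 & 1 & q^{-1}x-qx^{-1}\\
\delta\ \text{even},\ \e=- & 1-t^2 & x^2-1 & qx-q^{-1}x^{-1}\\
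\delta\ \text{odd} & 1+\e t & x+\e & x-x^{-1}-\e z
\end{array}$$
Let $\delta_\e=\deg E_\e$. For $n\ge0$ put $m=\delta+2n$ and $r=r_\e=(m-\delta_\e)/2$. If $r\ge0$, define a homomorphism $\pi_n^\e$ from $\Lambda$ to $\Sym=\C[X_1,\dots,X_r]^{S_r}\otimes\C[Y_1,\dots,Y_n]^{S_n}$ by
\begin{equation}\label{pi}
\pi^\e_n(E(t))=E_\e(t)\,\frac{\prod_{i=1}^r(1-X_it+t^2)}{\prod_{j=1}^n(1-Y_jt+t^2)} .
\end{equation}
If $r<0$, put $\pi_n^\e=0$. On $\Lambda[g]$ we set $\pi_n^\e(g)=1$. We write $\cR=\prod_{i,j}(X_i-Y_j)$.

The number $r-n$ does not depend on $n$. The formula
$$E(t)=E_\e(t)\,(1+t^2)^{r-n}\sum_i(-s)^{-i}\,\tilde a_i$$
defines new free generators $\tilde a_i$ of $\Lambda$. Let $S^\e_\la=\det(\tilde a_{\la'_i-i+j})$ be the usual Schur functions in these generators. We have
$$\pi_n^\e\Bigl(\sum_i(-u)^i\tilde a_i\Bigr)=\frac{\prod_i(1-X_iu)}{\prod_j(1-Y_ju)} .$$
Hence, by \cite{BR,St}, the image of $\pi^\e_n$ is the algebra $\Sigma(r|n)$ of supersymmetric polynomials. These are the elements of $\Sym$ which do not depend on $Y_n$ after the substitution $X_r=Y_n$. Moreover $\pi_n^\e(S_\la^\e)=0$ if $\la_{r+1}>n$. For partitions $\alpha,\beta$ with at most $r$ and $n$ rows respectively,
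\begin{equation}\label{BR}
\pi_n^\e\bigl(S^\e_{(n^r+\alpha)\cup\beta'}\bigr)=(-1)^{|\beta|}\,\cR\,s_\alpha(X)\,s_\beta(Y).
\end{equation}

\begin{lem}\label{lK}
One has $\ker\pi_n^+=\cJ(n+1,0)$ and $\ker\pi_n^-=\cJ(0,n+1)$.
\end{lem}
\begin{proof}
Let $\cJ_n$ be spanned by the wedges with at least $n$ factors from $U^{-\e}$. We must show that $\ker\pi_n^\e=\cJ_{n+1}$. Since $\dim U^\e=k+r-n$, every nonzero wedge has at least $n-r$ such factors. This settles the case $r<0$. It also shows that $\cJ_n=\Lambda$ if $r=0$ or $n=0$. If $r,n\ge1$, the substitution $X_r=Y_n$ and induction give $\ker\pi^\e_n\subset\ker\pi^\e_{n-1}=\cJ_n$. It remains to show that $\pi_n^\e$ kills $\cJ_{n+1}$ and is injective on wedges with exactly $n$ factors from $U^{-\e}$.

Put $\theta=t^{-\delta_\e/2}E_\e(t)$, so that $\theta(1/t)=\e\,\theta(t)$. Put ${\cal A}=\prod_i(s-X_i)$ and ${\cal B}=\prod_j(s-Y_j)$. Then $\pi_n^\e(t^{-\delta/2}E)=\theta{\cal A}/{\cal B}$. After column operations, the columns in (\ref{Omega}) are
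$$\theta{\cal A}s^j/{\cal B}\quad(0\le j<n),\qquad \theta{\cal A}s^j\quad(0\le j<k-n).$$
The space $U^{-\e}$ annihilates $\theta\,\C[s]$, and so annihilates the last $k-n$ columns. Therefore $\cJ_{n+1}$ is killed. With exactly $n$ factors from $U^{-\e}$, the determinant is the product of two blocks.

In $U^\e$ choose the basis dual to $\theta s^j$, $0\le j<k+r-n$. The $U^\e$-blocks are then the maximal minors of the Toeplitz matrix of the coefficients of $\cal A$. Up to signs they are distinct Schur polynomials in the $X_i$.

By partial fractions, the $U^{-\e}$-block with rows $u_1,\dots,u_n$ equals
$$\pm\,\cR\;\frac{\det\bigl(\langle u_i,\,\theta/(s-Y_j)\rangle\bigr)}{\prod_{i<j}(Y_i-Y_j)} .$$
Expand $\theta/(s-Y)=\sum_{l\ge0}Y^l\theta s^{-l-1}$ at $t=0$. This shows that each basis vector $v_h-\e v_{-h}$, $h\ge0$, of $U^{-\e}$ gives a polynomial in $Y$ of degree exactly $h-1+\delta_\e/2$. These degrees are distinct, so the blocks for different sets of basis vectors are linearly independent. Hence the products of the two blocks are linearly independent.
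\end{proof}

The two kernels are comaximal, and explicitly so. Take $k\ge2n+1$ and decompose $1\in\bigwedge^kU$ into its components in the $H(a,b)$. Let $1_+$ be the sum of the components with $a\le n$, and let $1_-=1-1_+$. Then $\pi_n^{-\e}(1_\e)=0$, and $\pi_n^\e(1_\e)=1$ if $r_\e\ge0$. Therefore
\begin{equation}\label{prod}
\Lambda/\cJ(n+1,n+1)\cong\Sigma(r_+|n)\times\Sigma(r_-|n),
\end{equation}
where a factor with $r_\e<0$ is omitted.

\section{Relations in the characteristic subalgebra}\label{s5}

We now find the kernel of $\Lambda[g]\to\cC(R,F)$. The algebras $\cM(R,F)$, $\cC(R,F)$ and $\cP(R,F)$ are unchanged if we rename $q$ as $-q^{-1}$, or replace $(R,q,\mu)$ by $(-R,-q,-\mu)$. If $\mu\in\pm q^\Z$, these substitutions bring $\mu$ to the form $q^{1-\delta}$, $\delta\in\Z$, and we fix such a normalization.

\begin{theor}\label{thC}
Let $\cM(R,F)$ be a QM-algebra of BMW type, with $q$ not a root of unity. Then $\mu\in\pm q^\Z$. With $\mu=q^{1-\delta}$, there are unique integers $m,n\ge0$ such that $m-2n=\delta$ and the following holds:
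\begin{center}
a homogeneous $f\in\Lambda[g]$ vanishes in $\cC(R,F)$ if and only if $\pi_n^+(f)=\pi_n^-(f)=0$.
\end{center}
In particular, $g$ is not a zero divisor in $\cC(R,F)$, and
$$\cC(R,F)/(g-1)\cong\begin{cases}\Sigma(0|n),&m=0,\\ \Sigma(\frac m2|n)\times\Sigma(\frac m2-1|n),&m>0\ \text{even},\\ \Sigma(\frac{m-1}2|n)\times\Sigma(\frac{m-1}2|n),&m\ \text{odd}.\end{cases}$$
The number $n$ is the least one with $n\ge0$ and $m=\delta+2n\ge0$ for which $o_\Pi$ vanishes in $\cC(R,F)$, where $\Pi$ is the rectangle with $m+1$ rows and $n+1$ columns.
\end{theor}

We call $(m|2n)$ the {\em bi-rank} of $R$. Let $\cI$ be the kernel of $\Lambda\to\cL$. It is graded by parity. By lemma \ref{lF}, an element $f$ of given parity lies in $\cI$ exactly when $f_{[d]}$ vanishes in $\cC(R,F)$ for large $d$.

The proof uses two auxiliary partitions. For $m=\delta+2n\ge1$ put $l=\lfloor(m-1)/2\rfloor$, and define $\la$ and $\la^*$ by their columns:
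\begin{equation}\label{la}
\la'=(m^n,\,l),\qquad (\la^*)'=(m^n,\,m-l).
\end{equation}
For $\la$, the pairs $\{\pm h\}$ with $m/2<h\le m/2+n$ are doubly occupied, and all further pairs are occupied at $-h$. The only other occupied position is $-1$ for even $m$ and $-\frac12$ for odd $m$. Changing the sign of this position gives $\la^*$. By lemma \ref{lT}, $T_\la=o_\la$, and $o_\la$ generates $\cJ(n,n)$.

The next lemma also follows from the block theory of \cite{RS}. We give a direct proof.

\begin{lem}\label{l2}
If $m$ is even and $o_\la\notin\cI$, then $T_{\la^*}=o_{\la^*}$.
\end{lem}
\begin{proof}
The only smaller partition of the weight of $\la^*$ is $\la$. Put $d=|\la^*|=|\la|+2$. We must show that $\Delta(\la^*)$ is not a composition factor of the $\cW_d$-module $\Delta(\la)$.

Let $e\in\cW_{d-2}$ be the projector (\ref{proj}) for the eigenvalues of a standard tableau of shape $\la$. Since $\la$ is the unique smallest partition of its weight, $\Ch(e)=o_\la$. Hence $e\cW_{d-2}e=\C e$, and $\ell_1,\dots,\ell_{d-2}$ act on $e$ by scalars. Let $e'$ and $e''$ be the spectral projectors of $\ell_{d-1}$ and $\ell_d$ for the eigenvalues $q$ and $q^{-1}$. For $f=ee'e''$ we have
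$$\Ch(f)=B[0]B[-1]\,o_\la=o_\la+o_{\la^*}.$$
So $f$ has rank one on $\Delta(\la)$ and on $\Delta(\la^*)$, and it kills the other cell modules. Suppose that $\Delta(\la^*)$ is a composition factor of $\Delta(\la)$. Then $f$ kills the remaining factors, and $\chi^\la(f\kappa_{d-1})=\chi^{\la^*}(f\kappa_{d-1})=0$ by (W2). Theorem \ref{thF} gives $ch(f\kappa_{d-1})=0$.

We compute this element in another way. The substitution $M\mapsto\mu^{-1}I$ is a character of $\cL$. Composed with $d-2$ copies of $\Theta$, it gives the representation $M\mapsto\rho(\ell_{d-1})$. For the character itself, (\ref{traces}) gives
$$W(t)=\frac{(1-\mu t)(1+qt)(1-q^{-1}t)}{(1-\mu^{-1}t)(1-t^2)},\quad\text{that is,}\quad E(t)=(1-t)\prod_{h\in\Z}(1-q^{2h}t)^{1-\wt_\emptyset(h)} .$$
By (\ref{shift}), a box added by the move $h\to h+1$ multiplies $E(t)$ by
$$\frac{(1-q^{2h}t)(1-q^{-2h}t)}{(1-q^{2h+2}t)(1-q^{-2h-2}t)} .$$
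So on the image of $\rho(e)$ the series $E(t)$ is given by the same product, with $\wt_\la$ in place of $\wt_\emptyset$. As $\wt_\la(0)=0$ and $\wt_\la(\pm1)=1$, it has a double zero at $t=1$ and is finite and nonzero at $t=q^{-2}$. By (\ref{Newton}), the function $\Tr_{d-1}\rho\bigl((1-t\ell_{d-1})^{-1}\bigr)$ has on this image a simple pole at $t=q^{-1}$. Taking the residue gives $\Tr_{d-1}\rho(ee')=c\,\rho(e)$ with $c\ne0$.

Finally, $f\kappa_{d-1}=ee'\kappa_{d-1}$ by (W3). Cyclicity and (\ref{g}) then give $ch(f\kappa_{d-1})=\mu^{-1}c\;ch(e)\,g$. This is nonzero because $o_\la\notin\cI$, a contradiction.
\end{proof}

\noindent{\bf Proof of theorem \ref{thC}.~}
{\em Step 1: two stable subspaces.} The character $M\mapsto D^{-1}$ of $\cM(R,P)$ sends $g$ to $1$. It defines a homomorphism $\dim:\Lambda/\cI\to\C$ with $\dim\Ch(\alpha)=\tr\rho(\alpha)$. In particular $\cI\ne\Lambda$. The conditions $\rho(e_\nu)=0$, $T_\nu\in\cI$ and $\dim T_\nu=0$ are therefore equivalent, and they do not depend on $d$. When they hold we say that $\nu$ is {\em killed}. Let $\cK\subset\cI$ be the span of the $T_\nu$ with $\nu$ killed.

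By lemma \ref{lF}, $ch(\alpha)=0$ implies $ch(\tau_d\alpha)=0$. So $\tau$ preserves the ideal $\cI$, and $\cI$ is stable. Each $T_\nu$ is an eigenvector of $\tau$. If $\nu$ is killed, then $a_1T_\nu$ is $\Ch$ of an idempotent in $\ker\rho$. So $\cK$ is stable too.

If $\nu$ is not killed, then $L(\nu)$ occurs in $V^{\otimes d}$, and $\dim L(\nu)\le(\dim V)^d$. The squares of the dimensions of the simple Hecke modules add up to $d!$, and there are at most $2^d$ of them. So for large $d$ some $\nu$ is killed, and $\cI\ne0$.

Suppose that $\mu\notin\pm q^\Z$. Then no entry for adding a box equals an entry for removing one. Take a nonzero $f\in\cI$ and a largest partition occurring in it. Removing its boxes one at a time by the operators $B_c$ gives $1\in\cI$, which is false. Hence $\mu\in\pm q^\Z$.

\smallskip
{\em Step 2: the bi-rank.} By lemma \ref{lS} there is a least $n\ge0$ with $\cJ(n+1,n+1)\subset\cI$. By (\ref{prod}) and $\cI\ne\Lambda$, we have $m=\delta+2n\ge0$. The rectangle $\Pi$ satisfies all hypotheses of lemma \ref{lT}, with $j=n+1$. So $T_\Pi=o_\Pi$ generates $\cJ(n+1,n+1)$. This gives the stated characterization of $n$. It also shows that $\Pi$ is killed, whence
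$$\cJ(n+1,n+1)\subset\cK\subset\cI .$$

\smallskip
{\em Step 3: these inclusions are equalities.} Suppose not. If $m=0$, every nonzero $H(a,b)$ has $a\ge n$ and $b\ge n+1$, so lemma \ref{lS} gives $\cI=\Lambda$, which is false. Let $m\ge1$. By lemma \ref{lS}, $\cI$ contains $\cJ(n,n+1)$ or $\cJ(n+1,n)$. Hence it contains one of the elements $o_\la\pm o_{\la^*}$, with $\la,\la^*$ as in (\ref{la}). It suffices to deduce that $o_\la\in\cI$. Indeed, then $\cJ(n,n)\subset\cI$, contrary to the choice of $n$, or to $\cI\ne\Lambda$ if $n=0$.

For odd $m$, the elements $o_\la$ and $o_{\la^*}$ have different parities, and we are done. Let $m$ be even and suppose that $o_\la\notin\cI$. Then also $o_{\la^*}\notin\cI$. By lemma \ref{l2}, $T_\la=o_\la$ and $T_{\la^*}=o_{\la^*}$, and neither partition is killed.

Consider the span of the $o_\nu$ having the weight of $\la$. It is spanned by wedges in which each singly occupied pair contributes a vector of $U^+$ or of $U^-$. Such a wedge lies in $\cJ(n+1,n+1)$ unless all these vectors have the same sign. So this span has dimension at most two modulo $\cK$. The $T_\nu$ with $\nu$ not killed are independent modulo $\cK$. Therefore $\la$ and $\la^*$ are the only partitions of this weight that are not killed.

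By (W1), $\dim e_\la\cW_de_\nu=\dim e_\nu\cW_de_\la=[\la:\nu]$, and we have just seen that this vanishes for every $\nu\ne\la$ that is not killed. So for every $d$ of the parity of $|\la|$ with $d\ge|\la^*|$, the idempotent $\rho(e_\la)$ lies in a block of $\rho(\cW_d)$ with a single simple module. The central idempotent $Z$ of that block satisfies
$$\tr\bigl(Z\rho(e_\la\pm e_{\la^*})\bigr)={\rm rk}\,\rho(e_\la)\ne0 .$$
By lemma \ref{lF}, $ch(e_\la\pm e_{\la^*})\ne0$ for all such $d$. This contradicts $o_\la\pm o_{\la^*}\in\cI$.

\smallskip
{\em Step 4: no powers of $g$ are needed.} Let $f\in\cI=\cK$ have degree at most $d$ and the parity of $d$. By triangularity, $f$ is a combination of the $T_\nu$ with $\nu$ killed and $|\nu|\le d$. For each of them $(T_\nu)_{[d]}=ch(e_\nu)=0$. Hence $f_{[d]}=0$ in $\cC(R,F)$. Lemma \ref{lK} and (\ref{prod}) complete the proof. Uniqueness holds because $o_\Pi\notin\cJ(n+2,n+2)$. \hfill$\blacksquare$

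\medskip
For generic $q$ in the present sense, the R-matrices of types $O(m)$ and $Sp(2n)$ of \cite{OPsp} have bi-ranks $(m|0)$ and $(0|2n)$, the latter after renaming $q$ as $-q^{-1}$. In both cases $o_\Pi$ is $ch$ of the antisymmetrizer that is assumed there to vanish. The other bi-ranks occur as well.

\begin{prop}
Let $R$ be the standard R-matrix of $U_q(osp(m|2n))$, $m+2n\ge3$, with eigenvalues $q$, $-q^{-1}$ and $\mu=q^{1-m+2n}$ {\rm\cite{LZZ}}. Then $R$ has bi-rank $(m|2n)$.
\end{prop}
\begin{proof}
For $\Gamma$ in the maximal torus, $M\mapsto D^{-1}\Gamma$ is a character of $\cM(R,P)$ with $g\mapsto1$. It sends $a_i$ to the trace of $\Gamma^{\otimes i}$ on the image of the $i$-th antisymmetrizer. The recursion \cite[\S2.4]{OP} shows that this projector is regular in $q$ away from roots of unity, and also at $q=1$, where it is the super antisymmetrizer. So the trace has its classical value:
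$$E(t)\mapsto\prod_{\rm even}(1-\Gamma_it)\Big/\prod_{\rm odd}(1+\Gamma_jt).$$
As $\Gamma$ varies, we obtain all specializations of $\pi_n^\e$ for one sign $\e$. Let $(m'|2n')$ be the bi-rank. The inclusion $\cI\subset\ker\pi_n^\e$ gives $n'\ge n$. Taking $\Gamma=I$ gives $\dim o_\Pi=0$, so $n'\le n$.
\end{proof}

\section{Cayley--Hamilton theorem}\label{s6}

Let $R$ have bi-rank $(m|2n)$. In this section $\e$ runs over the signs with $r=r_\e\ge0$, and $\pi^\e=\pi^\e_n$. We treat $x$ as a variable, with $y=x^{-1}$ and $w_\pm$ as in subsection \ref{sRE}. Put
$$\Psi_\e(x)=\prod_{i=1}^r(w_--X_i)\prod_{j=1}^n(w_+-Y_j).$$
Write $X_i=\xi_i+\xi_i^{-1}$ and $Y_j=\zeta_j+\zeta_j^{-1}$. The $m+2n$ roots of $\chi_\e\Psi_\e$ are
\begin{equation}\label{eig}
q\,\xi_i^{\pm1},\qquad q^{-1}\zeta_j^{\pm1},\qquad\text{and the roots of }\chi_\e .
\end{equation}
We call them the {\em eigenvalues} of $M$ on the component $\e$. With $[i,j]=((n+1)^i,n^{r-i},j)$, define
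\begin{equation}\label{Phi}
\Phi_\e(x)=\chi_\e(x)\,x^{r+n}\sum_{i=0}^r\sum_{j=0}^n(-1)^i\,S^\e_{[i,j]}\;w_-^{\,r-i}\,w_+^{\,n-j}\;\in\Lambda[x].
\end{equation}
This is a polynomial of degree $m+2n$ in $x$. By (\ref{BR}),
$$\pi^\e(\Phi_\e)=q^{n-r}\,\cR\,\chi_\e(x)\prod_{i=1}^r(x-q\xi_i)(x-q\xi_i^{-1})\prod_{j=1}^n(x-q^{-1}\zeta_j)(x-q^{-1}\zeta_j^{-1}).$$

\begin{theor}\label{thP}
Let $\cM(R,F)$ be a QM-algebra of BMW type with bi-rank $(m|2n)$.
\begin{itemize}
\item[{\rm a)}] Multiplication by $g$ is injective on $\cP(R,F)$, and $M\mapsto x$ gives an isomorphism
$$\cP(R,F)/(g-1)\;\cong\;\prod_\e\;\Sigma(r_\e|n)[x^{\pm1}]\big/\bigl(\cR\,\chi_\e\Psi_\e\cdot\Sym[x^{\pm1}]\bigr).$$
\item[{\rm b)}] Let $H=\sum_kx^kc_k\in\Lambda[g][x]$ be homogeneous, with $\deg x=1$. The identity $\sum_kM^{\overline k}c_k=0$ holds in $\cM(R,F)$ if and only if, for each $\e$, the polynomial $\pi^\e(H)$ vanishes at all the eigenvalues {\rm(\ref{eig})}.
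\item[{\rm c)}] {\rm(Cayley--Hamilton identity.)} The even and odd parts of
$$\sum_\e 1_\e\,\Phi_\e(x),$$
made homogeneous by powers of $g$, annihilate $M$. At least one of them has order $m+2n$ over $\cC(R,F)$. In every identity of smaller order, all coefficients vanish in $\cC(R,F)$.
\end{itemize}
\end{theor}

By lemma \ref{lF} we may take $F=R$. Let $\cN\subset\Lambda[x^{\pm1}]$ be the ideal of Laurent polynomials that vanish at $x=M$ over $\cL$. It contains $\cI$. By theorem \ref{thC} it is therefore determined by its images $\cN_\e\subset\Sigma(r_\e|n)[x^{\pm1}]$. The first lemma below computes these ideals, and the second removes the condition $g=1$.

\begin{lem}\label{lN}
One has $\cN_\e=\cR\,\chi_\e\Psi_\e\cdot\Sym[x^{\pm1}]$. This is the set of all elements of $\Sigma(r|n)[x^{\pm1}]$ that vanish at the eigenvalues.
\end{lem}
\begin{proof}
We omit the index $\e$ on $\chi$, $\omega$ and $\Psi$. Inserting (\ref{pi}) into (\ref{Newton}) and using $\mu=q^{1-\delta}$, we get
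\begin{equation}\label{Wu}
\pi^\e\bigl(W(1/u)\bigr)=\mu\,\frac{\omega(u)}{u-u^{-1}}\;\frac{\Psi(u^{-1})}{\Psi(u)} .
\end{equation}
The table in section \ref{s4} shows that, for $u=\pm1$,
\begin{equation}\label{pm}
\chi(u)=0\iff\omega(u)-zu=0\iff\omega(u)+zu\ne0 .
\end{equation}

\smallskip
{\em Elements of $\cN_\e$ vanish at the eigenvalues.} For a polynomial $H$ with $H(0)=0$, the element $z\,\pi^\e(\Tr H(M))$ is the sum of the finite residues of
$$\pi^\e\Bigl(H(u)\Bigl(W(1/u)+\frac{z\mu u}{u-u^{-1}}\Bigr)\Bigr)\frac{du}u .$$
By (\ref{Wu}) and (\ref{pm}), for generic $X_i,Y_j$ the inner bracket has poles exactly at the eigenvalues, and they are simple. If $H\in\cN$, the sum vanishes for $x^jH$ for all large $j$. Hence $\pi^\e(H)$ vanishes at each eigenvalue.

\smallskip
{\em Such elements are multiples of $\cR\chi\Psi$.} Let $G\in\Sigma(r|n)[x^{\pm1}]$ vanish at the eigenvalues. Then $G=\chi\Psi G_1$ with $G_1\in\Sym[x^{\pm1}]$, since the extreme coefficients of $\chi\Psi$ are nonzero numbers. If $r,n\ge1$, substitute $X_r=Y_n$. Then $G$ is independent of $Y_n$ and divisible by $w_+-Y_n$, so it is zero. Thus $X_r-Y_n$ divides $G_1$, and by symmetry $\cR$ divides $G_1$.

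\smallskip
{\em The ideal $\cN_\e$ contains $(x-y)\cR\Psi\cdot\Sym[x^{\pm1}]$.} Let $f\in\cI$. Since $\Theta$ is a homomorphism, the Laurent polynomial $\Theta(f)$ given by (\ref{shift}) lies in $\cN$. Its image under $\pi^\e$ is obtained from $\pi^\e_{n+1}(f)$ by the substitution $X_{r+1}=w_+$, $Y_{n+1}=w_-$.

Take $f=1'_\e S^\e_\nu$, where $\nu_{r+1}>n$ and $1'_\e$ is the element $1_\e$ constructed for $n+1$. It lies in $\cI$. By (\ref{BR}), the resulting elements $\pi^\e_{n+1}(f)$ span all products of $\prod_{i\le r+1,\,j\le n+1}(X_i-Y_j)$ by polynomials symmetric in each of the two enlarged sets of variables. The substitution turns the first factor into $\pm z(x-y)\cR\Psi$. The symmetric polynomials, after the substitution, span $\Sym[x^{\pm1}]$ over $\C[x^{\pm1}]$. This proves the claim.

\smallskip
{\em The factor $x-y$ can be reduced to $\chi$.} By (\ref{transp}), $H\mapsto\Tr_2(R\,H(x_1)K)$ is given by a $\Lambda$-linear map $\Lambda[x]\to\Lambda[x^{\pm1}]$. It sends elements of $\cN$ to $\cN$. If $H(0)=0$, the image of $H$ is the sum of the finite residues of
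$$H(u)\Bigl(\frac{y\,W(1/u)}{u-y}-\frac{z\mu u}{(u^2-1)(u-x)}\Bigr)\frac{du}u .$$
Apply this on the component $\e$ to $H(u)=u^j(u-u^{-1})\Psi(u)\varphi$, with $\varphi\in\cR\cdot\Sym$ and $j$ large. By (\ref{Wu}) the only poles are $u=y$ and $u=x$. We obtain
$$\mu\,\varphi\,\Psi(x)\,\bigl(y^j\omega(y)-zx^{j-1}\bigr)\in\cN_\e .$$
By (\ref{pm}), the last bracket and $x-y$ generate the ideal $(\chi)$ of $\C[x^{\pm1}]$. Hence $\varphi\chi\Psi\in\cN_\e$.
\end{proof}

\begin{lem}\label{lg}
A homogeneous element of $\cP(R,R)$ that vanishes over $\cL$ is zero.
\end{lem}
\begin{proof}
Put $J_d=\sigma_1\cdots\sigma_{d-1}\sigma_{d-1}\cdots\sigma_1$. It commutes with $\cW_{d-1}\up$, and $\tau_{d+1}=J_{d+1}\tau_d\up$. We first show that, for $\alpha\in\cW_d$,
\begin{equation}\label{J}
M^\alpha=0\ \text{over}\ \cL\quad\Longrightarrow\quad M^{J_d\alpha}=0\ \text{over}\ \cL .
\end{equation}
We have $x_1\cdots x_d=\bM_d\,\rho(\tau_d)$. Applying $\Theta$ to $M^\alpha=0$ therefore gives
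$$\Tr_{3\dots d+1}\bigl(x_2\cdots x_{d+1}\,\rho((\tau_d^{-1}\alpha)\up)\bigr)=0 .$$
Multiply by $x_1$ on the left and by $R_1^{-1}$ on the right, and take $\Tr_2$. The result is $M^\beta=0$ with $\beta=\alpha\up J_{d+1}\sigma_1^{-1}=\alpha\up\sigma_1J_d\up$. By cyclicity in the traced spaces, $M^\beta=M^{(J_d\alpha)\up\sigma_1}=M\cdot M^{J_d\alpha}$. Since $M$ is invertible over $\cL$, (\ref{J}) follows.

Now put $\widetilde M^\alpha=\Tr_{2\dots d}\bigl(M_{\overline2}\cdots M_{\overline d}\,\rho(\alpha)\bigr)$, so that $M^\alpha=M\cdot\widetilde M^\alpha$. This matrix vanishes for $\alpha\in\ker\rho+[\cW_d,\cW_{d-1}\up]$. As in \cite[\S4]{OP}, for $\beta\in\cW_{d-1}$ one has
$$\widetilde M^{\beta\up}=I\,ch(\beta),\qquad \widetilde M^{\beta\up\sigma_1}=M^\beta,\qquad \widetilde M^{\beta\up\kappa_1}=\mu^{-1}\Tr_2\bigl(R\,(M^\beta)_1K\bigr).$$
So every homogeneous element of $\cP(R,R)$ has the form $\widetilde M^\alpha$. It suffices to prove, by induction on $d$, that if $M^\alpha=0$ over $\cL$, then $\widetilde M^\alpha=0$ over $\cM(R,R)$. The case $d=1$ is clear.

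Let $d\ge2$. By (\ref{J}), $\Ch(J_d^k\alpha)\in\cI=\cK$ for all $k\ge0$. By triangularity, $\chi^\nu(J_d^k\alpha)=0$ for every partition $\nu$ of $d$ that is not killed. The restriction of $\Delta(\nu)$ to $\cW_{d-1}\up$ is a multiplicity free sum of simple modules, and $J_d$ acts on the summands by distinct scalars. Hence all diagonal blocks of $\alpha$ on $\Delta(\nu)$ have trace zero. Thus $\alpha$ is trace-orthogonal to the commutant of $\cW_{d-1}\up$, and its image in $\End\Delta(\nu)$ lies in $[\End\Delta(\nu),\cW_{d-1}\up]$.

If $\nu$ is killed, the image of $\ker\rho$ in the Hecke algebra contains the whole block $\End\Delta(\nu)$. By (W2) we conclude that
$$\alpha\equiv\beta\up\kappa_1\mod\ker\rho+[\cW_d,\cW_{d-1}\up]$$
for some $\beta\in\cW_{d-1}$. By (\ref{Mt}), $M^\beta g=\Mt(M^\alpha)$, which vanishes over $\cL$. By induction $\widetilde M^\beta=0$. Hence $M^\beta=0$, and so $\widetilde M^\alpha=\widetilde M^{\beta\up\kappa_1}=0$.
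\end{proof}

\noindent{\bf Proof of theorem \ref{thP}.~}
By lemma \ref{lg}, multiplication by $g$ is injective on $\cP(R,R)$, and $\cP(R,R)/(g-1)$ embeds into the matrices over $\cL$. By (\ref{transp}), each $\Mt(M^{\overline k})$ is a Laurent polynomial in $x$, and $\Mt(M^{\overline2})$ is $\mu^{-1}y$ plus a polynomial in $x$. So the image of the embedding is $\Lambda[x^{\pm1}]/\cN$. Lemma \ref{lN} now gives a) and b).

The polynomial $\sum_\e1_\e\Phi_\e$ lies in $\cN$, which is graded by parity. Its leading coefficient has the nonzero images $q^{n-r}\cR$. Finally, a polynomial of degree less than $m+2n$ that vanishes at the $m+2n$ eigenvalues is zero. This proves c). \hfill$\blacksquare$

\begin{rem}{\rm
For bi-ranks $(m|0)$ and $(0|2n)$ we have $\cR=1$, and (\ref{Phi}) gives the orthogonal and symplectic Cayley--Hamilton identities. When $r_\e n>0$, the factor $\cR$ cannot be avoided: by lemma \ref{lN} it divides every coefficient of every identity on the component $\e$.}
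\end{rem}

\appendix
\section{The case $\eta=0$}

Let $\mu\in\{q,-q^{-1}\}$, and let $R$ be a skew invertible R-matrix that defines representations of the $\cW_d(q,\mu)$ with $K\ne0$. After renaming $q$ we have $\mu=q$, that is, $\delta=0$. We define $g$ by (\ref{g}) and include it among the generators of $\cC(R,F)$. All the results above remain true, with the following additions to the proofs.

\smallskip
{\bf 1.} The operator $K$ still has rank one. Let $Q$ be its image and $\beta=R_2R_1R_3R_2$. The operator $\beta$ exchanges $K_1$ and $K_3$, and
$$\beta K_1K_3=K_3K_2K_1K_3=K_1K_3 .$$
So $\beta$ is the identity on $Q\otimes Q$. As in lemma \ref{lF}, $\beta$ is skew invertible. This means that the map $(V^{\otimes2})^*\otimes V^{\otimes2}\to V^{\otimes2}\otimes(V^{\otimes2})^*$ obtained from $\beta$ by partial transposition is bijective. Restricting to $Q$ and passing to the quotient $Q^*$, we get a surjection $Q^*\otimes Q\to Q\otimes Q^*$. It comes in the same way from the identity of $Q\otimes Q$, so it has rank one. Hence $\dim Q=1$.

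\smallskip
{\bf 2.} Put $D'=\tr_2K$. Rank one gives $K_2N_{12}K_2=\tr_2(D'_2N_{12})K_2$. Taking $N=R$ shows that $D=\mu D'$, and $N=R^{-1},K,I$ give the other traces in (\ref{traces}). The relation $K_1K_2K_1=K_1$ shows that $D'$ is invertible and that $KD'_1D'_2=K$.

Given these formulas, the proofs in \cite[\S4]{OP} of (\ref{g}), (\ref{Mt}) and the two spanning statements use $\eta\ne0$ only to normalize $g$. By (\ref{g}), the products of $g$ with $ch(\alpha)$ and the matrices $M^\alpha g$ are combinations of entries of $\bM_{d+2}$ with coefficients independent of $F$. So lemma \ref{lF} covers them, and $g$ commutes with $\cC(R,F)$ because it does so for $F=R$. Theorem \ref{thF} is a polynomial identity in $\mu$, and needs no change.

\smallskip
{\bf 3.} In (W1), the simple module $L(\emptyset)$ is absent for even $d>0$. The rest of (W1) holds for $\nu\ne\emptyset$; independence of $d$ follows by cutting $\cW_{d+2}$ with the idempotent $\kappa_{d+1}\kappa_d$. Put $T_\emptyset=1$ and declare $\emptyset$ not killed. The character $M\mapsto\mu^{-1}I$ of $\cL$ sends every $ch(\alpha)$ with $d\ge1$ to a multiple of $\Tr I=0$. So $\cI$ lies in the span of the $T_\nu$ with $\nu\ne\emptyset$, and its elements of given parity still have the form $\Ch(\alpha)$, as Step 1 requires.

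In Step 3 we have $m=2n$, so $\la\ne\emptyset$ when $m\ge1$. In lemma \ref{lg}, the matrices $Ig^k$, $k\ge1$, have the form $M^\alpha$ by (\ref{Mt}). No other change is needed.

\end{document}
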